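\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\Wcpl}{W^{\mathrm{cpl}}}
\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\CW}{\mathbb{C}_W}
\newcommand{\CR}{\mathbb{C}_R}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ba}{\mathbb{B}^{(\alpha)}}
\newcommand{\En}{\mathcal{E}}
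\newcommand{\Rel}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\tdot}{\mathbin{\vdots}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title{A von K\'arm\'an plate theory with memory for general thermoviscoelastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit of vanishing thickness $h$ for quasistatic finite-strain thermoviscoelasticity of Kelvin--Voigt type in the von K\'arm\'an regime. Badal, Friedrich, and Machill carried out this limit for materials with zero Poisson ratio near zero absolute temperature, with a truncated dissipation rate unless the temperature is of order $h^4$. We treat arbitrary anisotropic materials, any reference temperature, and the unmodified equations. We also allow in-plane loads and initial data that are not well prepared. The limit is a von K\'arm\'an plate with fading memory, coupled to a heat equation. It is uniquely solvable, and convergence holds without passing to subsequences. Excess initial energy decays exponentially and affects the limit only in the scaling in which viscous heating is visible. In that scaling, at zero reference temperature, the temperatures converge to the solution of the plate system if and only if the initial data are well prepared.
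\end{abstract}

\maketitle

\section{Introduction}

A plate theory replaces a thin body by a surface, and one would like to know which two-dimensional equations really follow from three-dimensional continuum mechanics. For hyperelastic bodies in equilibrium, the answer is provided by the rigidity estimate and the hierarchy of models of {\sc Friesecke, James, and M\"uller} \cite{FJM02,FJM06}. The von K\'arm\'an equations were subsequently derived for critical points \cite{MP}, in elastodynamics \cite{AMM}, and in isothermal viscoelasticity \cite{FK}. A nonlinear plate theory that includes heat production and heat conduction was obtained by {\sc Badal, Friedrich, and Machill} \cite{BFM}, for a special class of materials and near zero absolute temperature. The aim of this paper is to determine the limit in general.

Our starting point is the model of {\sc Mielke and Roub\'\i\v cek} \cite{MR}. The deformation $w$ and the temperature $\vartheta$ of the body $\Omega_h=\Omega'\times(-h/2,h/2)$ solve
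\begin{equation}\label{eq:3Dstrong}
\begin{aligned}
-\diver\big(\partial_FW(\nabla w,\vartheta)+\partial_{\dot F}R(\nabla w,\nabla\dot w,\vartheta)-\eta_h\diver\partial_GH(\nabla^2w)\big)&=\ell^{3D},\\
c_V(\nabla w,\vartheta)\dot\vartheta-\diver\big(\mathcal K(\nabla w,\vartheta)\nabla\vartheta\big)&=\xi+\vartheta\,\partial_{F\vartheta}W(\nabla w,\vartheta):\nabla\dot w .
\end{aligned}
\end{equation}
Here $W$ is the free energy, $R$ is a frame indifferent dissipation potential, $\xi=2R$ is the dissipation rate, and $\ell^{3D}$ is a body force. The functions $c_V$ and $\mathcal K$ are the heat capacity and the conductivity. The strain gradient energy $\eta_hH$ serves as a regularization. In the von K\'arm\'an regime the elastic energy per unit volume is of order $h^4$, and we suppose that $\vartheta-\theta_c$ is of order $h^\alpha$ for a reference temperature $\theta_c\ge0$ and some $\alpha\in[2,4]$.

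The main result of \cite[Theorem 2.6]{BFM} is that a subsequence of suitably constructed solutions converges to a solution of the Kelvin--Voigt plate equations of \cite{FK}, coupled to a linear heat equation. It requires the following.
\begin{enumerate}[label=(\alph*)]
\item The elasticity and viscosity tensors have zero Poisson ratio in the transverse direction, and for $\alpha=2$ the thermal stress has no transverse components.
\item For $\alpha<4$, the heat source $\xi$ is replaced by $\min\{\xi,\xi^{\alpha/4}\}$.
\item The reference temperature is $\theta_c=0$.
\item The initial data are well prepared, and the loads are vertical.
\end{enumerate}
The condition on the Poisson ratio goes back to \cite{FK}. A truncation as in (b) is also used in the linearization results \cite{BFK,BFKM}, and \cite{BFM} suggests that it cannot be avoided. Positive reference temperatures are treated in \cite{BFKM} for bodies of fixed shape, and are left open for plates in \cite{BFM}.

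We now describe what happens without (a)--(d). Besides the in-plane displacement $u$, the deflection $v$, and the rescaled temperature $\mu$, the limit involves the transverse strain $\zeta=\zeta(t,x',x_3)\in\R^3$. The limiting strain and stress are
\begin{equation}\label{eq:ESigma}
E=\underbrace{e(u)+\tfrac12\nabla'v\otimes\nabla'v-x_3(\nabla')^2v}_{=:\ \mathcal G(u,v)}+\ \zeta\odot e_3,\qquad \Sigma=\CW E+\CR\dot E+\mu\Ba .
\end{equation}
With $\av{\cdot}$ denoting the average over the thickness, they satisfy
\begin{equation}\label{eq:2Dstrong}
\begin{gathered}
\Sigma e_3=0,\qquad -\diver\av{\Sigma''}=g,\qquad -\diver\big(\av{\Sigma''}\nabla'v\big)-\diver\diver\av{x_3\Sigma''}=f,\\
c_*\dot\mu-\diver(\tilde{\mathbb K}\nabla'\mu)=\theta_c\BB:\av{\dot E}+\delta_{\alpha4}\av{(\CR\dot E+\mathbb AE):\dot E}.
\end{gathered}
\end{equation}
The coefficients are defined in Section \ref{sec:2D}. For $\theta_c>0$ and a material with thermal expansion, the mechanical and thermal equations are coupled in both directions. The condition $\Sigma e_3=0$ is an ordinary differential equation for $\zeta$, and solving it gives a plate with fading memory. The memory kernel vanishes precisely when the elastic and the viscous Poisson effects agree, see Proposition \ref{prop:memory}.

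In Theorem \ref{thm:main} we show that \eqref{eq:2Dstrong} has a unique solution and that solutions of \eqref{eq:3Dstrong} converge to it. The displacements converge for initial data of bounded energy, and so do the temperatures if $\alpha<4$. For $\alpha=4$ the temperatures converge if the data are well prepared. Theorem \ref{thm:ill} shows that, in the case $\theta_c=0$ of \cite{BFM}, this last condition cannot be removed: the excess energy is turned into heat at an exponential rate and produces an additional source.

That memory appears in singular limits of Kelvin--Voigt materials is known in the linear theory. We refer to {\sc Francfort and Suquet} \cite{FS} for homogenization, to {\sc Licht} \cite{Licht} and \cite{TOLW} for plates, and to \cite{CR} for shells. A thermoviscoelastic plate model at small strains is derived in \cite{WIAS}. At finite strains, {\sc Neukamm and Richter} \cite{NR} recently derived a bending model for isothermal viscoelastic rods from well-prepared data. They keep the correctors as state variables, which removes the need for a compatibility condition, and they prove uniqueness in the limit. Our variable $\zeta$ plays the same role. Their proof uses a gradient flow structure which is not available for \eqref{eq:3Dstrong}. The persistence of strain oscillations in Kelvin--Voigt materials, which underlies Theorem \ref{thm:ill}, is studied in \cite{Tz}.

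Let us comment on the proof. The truncation in \cite{BFM} is needed because the heat equation is tested with unbounded functions of the temperature, while $\xi$ is only integrable. We instead freeze the coefficients and read the heat equation as a linear equation with a drift. Its solution splits into a part with $L^2$-data of order $h^\alpha$ and a part with $L^1$-data of order $h^4$. Since the thermal stress is a bounded Lipschitz function of the temperature, the square of the contribution of the second part is controlled by its $L^1$-norm. This closes a Gronwall argument for all $\alpha$ and $\theta_c$ at once. The decay of the excess energy follows by combining the energy balance with the identity obtained by testing the momentum balance with the displacement. From \cite{BFM} we take the setting and the generalized Korn inequality on thin domains. The use of energy balances to obtain strong convergence of strain rates follows \cite{MR,BFM}.

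As in the earlier works, we keep the strain gradient regularization. Moreover, parabolic equations with rough coefficients and $L^1$-data are not well posed among distributional solutions. We therefore work with the solutions obtained by approximation of the data, in the sense of {\sc Dall'Aglio} \cite{DA}. This class contains the solutions constructed in \cite{MR}, and our results apply to all of its members. We make no claim about other distributional solutions.

Section \ref{sec:model} contains the models and the main results. Section \ref{sec:linear} treats linear heat equations on thin domains, Section \ref{sec:apriori} establishes the a priori bounds, and Section \ref{sec:limit} carries out the limit.

\section{The model and main results}\label{sec:model}

\subsection*{Notation}
We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$, $e(u)=\sym\nabla'u$, $a\odot b=\sym(a\otimes b)$, and $\av\phi=\int_{-1/2}^{1/2}\phi\di x_3$. The space of symmetric $3\times3$ matrices is $\Sym$, and $X''$ is the upper left $2\times2$ block of $X$. Planar vectors and matrices are extended by zeros, and functions of $x'$ are regarded as functions of $x$. A dot denotes the time derivative, and $\|\cdot\|$ is the $L^2$-norm in space. Target spaces are omitted when they are clear. Throughout, $q\in(1,5/3)$ and $r\in(1,5/4)$ are arbitrary, and $0<c_0<C_0$ are fixed. Generic constants $C$ do not depend on $h$.

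\subsection{The three-dimensional setting}
Let $\Omega'\subset\R^2$ be a bounded Lipschitz domain and let $\Gamma_D'$ be a nonempty relatively open subset of $\Gamma'=\partial\Omega'$. Fix $I=[0,T]$, $p>3$, $\kappa\ge0$, and $\theta_c\ge0$. The free energy is $W(F,\theta)=\Wel(F)+\Wcpl(F,\theta)$. The functions $\Wel$, $\Wcpl$, and $H$ are frame indifferent and satisfy the following conditions.
\begin{itemize}[leftmargin=3.2em]
\item[(W.1)] $\Wel\in C^2(GL^+(3);\R_+)$ and $\Wel(F)\ge c_0(|F|^2+(\det F)^{-q_0})-C_0$ for some $q_0\ge\frac{3p}{p-3}$.
\item[(W.2)] $W_c(F):=W(F,\theta_c)-W(\Id,\theta_c)\ge c_0\dist^2(F,SO(3))$.
\item[(H.1)] $H$ is convex and $C^1$, with $H(0)=0$, $H(G)\ge c_0|G|^p$, and $|\partial_GH(G)|\le C_0|G|^{p-1}$.
\item[(C.1)] $\Wcpl$ is continuous on $GL^+(3)\times\R_+$ and $\Wcpl(\cdot,0)=0$. On $GL^+(3)\times(0,\infty)$ it is $C^2$, and it is $C^3$ there if $\theta_c>0$.
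\item[(C.2)] $|\Wcpl(F,\theta)-\Wcpl(\tilde F,\theta)|\le C_0(1+|F|+|\tilde F|)|F-\tilde F|$, and
\[
|\partial_F^2\Wcpl|\le C_0,\qquad|\partial_{F\theta}\Wcpl|\le\frac{C_0(1+|F|)}{\max\{\theta,1\}},\qquad c_0\le c_V:=-\theta\partial_\theta^2\Wcpl\le C_0 .
\]
\item[(C.3)] $c_V$ and $\partial_{F\theta}\Wcpl$ extend continuously to $GL^+(3)\times\R_+$.
\item[(D.1)] $\xi=2R=D(F^TF,\theta)Y:Y$ with $Y=\dot F^TF+F^T\dot F$. The map $D$ is continuous, and its values are symmetric linear maps of $\Sym$ with eigenvalues in $[c_0,C_0]$.
\item[(K.1)] $\mathcal K(F,\theta)=\det(F)F^{-1}\mathbb K(\theta)F^{-T}$, where $\mathbb K\colon\R_+\to\Sym$ is continuous with eigenvalues in $[c_0,C_0]$.
\end{itemize}
For $\theta_c=0$ these are the assumptions of \cite{BFM}, with the smoothness of $\Wel$ stated as in the existence theory. The additional smoothness for $\theta_c>0$ is also assumed in \cite{BFKM}. The thermal part of the internal energy, $\Win=\Wcpl-\theta\partial_\theta\Wcpl$, satisfies $\partial_\theta\Win=c_V$ and $\Win(\cdot,0)=0$. The weights $\eta_h>0$ satisfy
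\begin{equation}\label{eq:eta}
h^4/\eta_h\to0\quad\text{and}\quad h^{p-4}\eta_h\to0\qquad\text{as }h\to0 .
\end{equation}
This covers the choice $p>4$, $\eta_h=1$ of \cite{BFM} and the weights of \cite{FK}.

\subsection{Rescaling and notion of solution}
Let $\Omega$, $\Gamma$, $\Gamma_D$ be the products of $\Omega'$, $\Gamma'$, $\Gamma_D'$ with $(-\frac12,\frac12)$. For $h\in(0,1]$ we set $y(x)=w(x',hx_3)$ and $\theta(x)=\vartheta(x',hx_3)$. We write $\nabla_h=(\nabla',h^{-1}\partial_3)$, $\nabla_h^2=\nabla_h\nabla_h$, and $\id_h(x)=(x',hx_3)$. The configuration space and the rescaled energy are
\begin{gather*}
\mathscr S_h=\{y\in W^{2,p}(\Omega;\R^3):\ y=\id_h\text{ on }\Gamma_D,\ \det\nabla_hy>0\text{ in }\overline\Omega\},\\
\En_h(y)=h^{-4}\int_\Omega W_c(\nabla_hy)+\eta_hH(\nabla_h^2y)\di x .
\end{gather*}
The data are initial values $y_0^h\in\mathscr S_h$ and $\theta_0^h\in L^2(\Omega;\R_+)$, an external temperature $\theta_\flat^h\in L^2(I\times\Gamma;\R_+)$, and a body force $(h^2g^h,h^3f^h)$ with $(g^h,f^h)\in W^{1,1}(I;L^2(\Omega';\R^2\times\R))$.

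\begin{definition}[Weak solution]\label{def:weak}
A \emph{weak solution} consists of $y\in L^\infty(I;W^{2,p}(\Omega))\cap H^1(I;H^1(\Omega))$ and a nonnegative $\theta\in L^1(I;W^{1,1}(\Omega))$ with the following properties, where $F=\nabla_hy$. We have $y(0)=y_0^h$ and $y(t)\in\mathscr S_h$ for all $t$. For a.e.\ $t$ and all $\varphi\in W^{2,p}(\Omega;\R^3)$ vanishing on $\Gamma_D$,
\begin{equation}\label{eq:mech}
\int_\Omega\big(\partial_FW(F,\theta)+\partial_{\dot F}R(F,\dot F,\theta)\big):\nabla_h\varphi+\eta_h\partial_GH(\nabla_h^2y)\tdot\nabla_h^2\varphi\di x=\int_\Omega(h^2g^h,h^3f^h)\cdot\varphi\di x .
\end{equation}
For all $\varphi\in C^\infty(I\times\overline\Omega)$ with $\varphi(T)=0$,
\begin{multline}\label{eq:heat}
\int_I\!\int_\Omega-\Win(F,\theta)\dot\varphi+\mathcal K(F,\theta)\nabla_h\theta\cdot\nabla_h\varphi+\kappa\int_I\!\int_\Gamma(\theta-\theta_\flat^h)\varphi\\
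=\int_I\!\int_\Omega\big(\xi(F,\dot F,\theta)+\partial_F\Wcpl(F,\theta):\dot F\big)\varphi+\int_\Omega\Win(\nabla_hy_0^h,\theta_0^h)\varphi(0).
\end{multline}
\end{definition}

For a weak solution, $F$ is continuous on $I\times\overline\Omega$, so its values lie in a compact subset of $GL^+(3)$. To rewrite \eqref{eq:heat} as a linear equation, we introduce
\[
N(F,\theta)=\Win(F,\theta)-\Win(F,\theta_c)=\int_{\theta_c}^\theta c_V(F,s)\di s .
\]
The quotient $N/(\theta-\theta_c)$ is continuous on $GL^+(3)\times\R_+$ with values in $[c_0,C_0]$. The quotient $\partial_FN/N$ also extends continuously. For $\theta_c>0$ this follows from the $C^3$-regularity, and for $\theta_c=0$ from (C.3) and the formula $\partial_FN=\int_0^\theta\partial_{F\theta}\Wcpl(F,s)\di s-\theta\partial_{F\theta}\Wcpl(F,\theta)$. By (C.2), $\partial_FN$ and $\partial_FN/N$ are bounded as long as $F$ stays in a compact set.

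Given a weak solution, set $n=N(F,\theta)$ and
\begin{equation}\label{eq:frozen}
\begin{gathered}
\sfa=\frac{\mathcal K(F,\theta)}{c_V(F,\theta)},\qquad\sfb=-\sfa\Big(\frac{\partial_FN}{N}(F,\theta):\nabla_h^2y\Big),\qquad\beta=\kappa\,\frac{\theta-\theta_c}{N(F,\theta)},\\
d=\Big(\xi+\big(\partial_F\Wcpl(F,\theta)-\partial_F\Win(F,\theta_c)\big):\dot F,\ \ \kappa(\theta_\flat^h-\theta_c),\ \ N(\nabla_hy_0^h,\theta_0^h)\Big),
\end{gathered}
\end{equation}
where $(X:G)_k=\sum_{i,j}X_{ij}G_{ijk}$. The chain rule gives $\mathcal K\nabla_h\theta=\sfa\nabla_hn+n\sfb$. Hence \eqref{eq:heat} takes the form
\begin{equation}\label{eq:linear}
\int_I\!\int_\Omega-n\dot\varphi+(\sfa\nabla_hn+n\sfb)\cdot\nabla_h\varphi+\int_I\!\int_\Gamma\beta n\varphi=\int_I\!\int_\Omega d_1\varphi+\int_I\!\int_\Gamma d_2\varphi+\int_\Omega d_3\varphi(0).
\end{equation}
Let $X^s=L^s(I\times\Omega)\times L^s(I\times\Gamma)\times L^s(\Omega)$. For $d\in X^2$, equation \eqref{eq:linear} has a unique solution $\TT d\in L^2(I;H^1(\Omega))$, and the operator $\TT$ extends by continuity to $X^1$, see Lemma \ref{lem:linear}. For $d\in X^1$ we call $\TT d$ the \emph{solution by approximation}.

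\begin{definition}[Admissible solution]
A weak solution is \emph{admissible} if $n=\TT d$ for the coefficients and data in \eqref{eq:frozen}.
\end{definition}

For example, every weak solution with $\xi\in L^2(I\times\Omega)$ and $\theta\in L^2(I;H^1(\Omega))$ is admissible.

\begin{proposition}[Existence]\label{prop:exist}
For every $h\in(0,1]$ there is an admissible solution. More precisely, the weak solutions obtained by the regularization procedure of \cite{MR} are admissible.
\end{proposition}

\subsection{Limiting variables and assumptions on the data}
For a pair $(y^h,\theta^h)$ we define
\[
u^h=\frac{\av{(y_1^h,y_2^h)}-x'}{h^2},\qquad v^h=\frac{\av{y_3^h}}{h},\qquad E^h=\frac{(\nabla_hy^h)^T\nabla_hy^h-\Id}{2h^2},\qquad\mu^h=\frac{\theta^h-\theta_c}{h^\alpha}.
\]
Let $\BB=\partial_{F\theta}\Wcpl(\Id,\theta_c)\in\Sym$. We assume that
\begin{equation}\label{eq:alpha}
\alpha\in[2,4],\qquad\text{and}\qquad\alpha=2\ \text{ if }\ \theta_c\BB\ne0 .
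\end{equation}
The second condition only fixes the scale. If $\theta_c\BB\neq0$, the adiabatic heat source is of order $h^2$, and smaller thermal data are covered by $\alpha=2$ with $\mu_0=\mu_\flat=0$ below. The data satisfy the following conditions as $h\to0$.
\begin{itemize}[leftmargin=3.2em]
\item[(E.1)] $(g^h,f^h)\to(g,f)$ strongly in $L^2(I\times\Omega')$.
\item[(E.2)] $h^{-\alpha}(\theta_0^h-\theta_c)$ and $h^{-\alpha}(\theta_\flat^h-\theta_c)$ are bounded in $L^2(\Omega)$ and $L^2(I\times\Gamma)$, respectively. Their averages over $x_3$ converge weakly to $\mu_0$ and $\mu_\flat$.
\item[(E.3)] $\sup_h\En_h(y_0^h)<\infty$, and the strains $E_0^h$ of $y_0^h$ converge weakly in $L^2(\Omega;\Sym)$ to some $E_0$.
\end{itemize}

\subsection{The two-dimensional model}\label{sec:2D}
We set $\CW=\partial_F^2W_c(\Id)$ and $\CR=4D(\Id,\theta_c)$. Both are positive definite on $\Sym$. Further, let $c_*=c_V(\Id,\theta_c)$ and
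\[
\Ba=\delta_{\alpha2}\BB,\qquad\mathbb A=\theta_c\,\partial_F^2\partial_\theta\Wcpl(\Id,\theta_c),\qquad\En_0(E)=\frac12\int_\Omega\CW E:E\di x,
\]
with $\mathbb A=0$ if $\theta_c=0$. For a positive definite $\sfa\in\Sym$ we define $\tilde\sfa_{ij}=\sfa_{ij}-\sfa_{i3}\sfa_{j3}/\sfa_{33}$ for $i,j\in\{1,2\}$. The effective conductivity $\tilde{\mathbb K}$ is obtained in this way from $\mathbb K(\theta_c)$. Finally, $H_D^k$ is the closure in $H^k(\Omega')$ of the smooth functions vanishing near $\overline{\Gamma_D'}$, and
\[
\mathcal V=H_D^1(\Omega';\R^2)\times H_D^2(\Omega')\times L^2(\Omega;\R^3).
\]

\begin{definition}[Solution of the plate system]\label{def:plate}
A \emph{solution of the plate system} consists of $(u,v,\zeta)\in H^1(I;\mathcal V)$ and $\mu\in L^1(I;W^{1,1}(\Omega'))$ such that, with $E$ and $\Sigma$ given by \eqref{eq:ESigma}, the following holds.
\begin{enumerate}[label=(\roman*)]
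\item $E(0)=E_0$ and $\Sigma e_3=0$ a.e. For a.e.\ $t$ and all $\varphi_u\in H_D^1$, $\varphi_v\in H_D^2$,
\begin{equation}\label{eq:mech2D}
\int_\Omega\Sigma'':\big(e(\varphi_u)+\nabla'v\odot\nabla'\varphi_v-x_3(\nabla')^2\varphi_v\big)\di x=\int_{\Omega'}g\cdot\varphi_u+f\varphi_v\di x' .
\end{equation}
\item $\mu$ is the solution by approximation of
\begin{equation}\label{eq:heat2D}
\begin{gathered}
c_*\dot\mu-\diver(\tilde{\mathbb K}\nabla'\mu)=\theta_c\BB:\av{\dot E}+\delta_{\alpha4}\av{(\CR\dot E+\mathbb AE):\dot E}\quad\text{in }I\times\Omega',\\
\tilde{\mathbb K}\nabla'\mu\cdot\nu+\kappa\mu=\kappa\mu_\flat\quad\text{on }I\times\Gamma',\qquad\mu(0)=\mu_0 ,
\end{gathered}
\end{equation}
where $\nu$ is the outer unit normal.
\end{enumerate}
\end{definition}

For $\alpha<4$ the source in \eqref{eq:heat2D} lies in $L^2$, and $\mu$ is the usual variational solution. In particular, $\Sigma\in L^2(I\times\Omega)$ for all $\alpha$. Testing \eqref{eq:mech2D} with $(\dot u,\dot v)$ and using $\Sigma e_3=0$ gives the energy balance
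\begin{equation}\label{eq:balance2D}
\En_0(E(t))+\int_0^t\!\!\int_\Omega(\CR\dot E+\mu\Ba):\dot E=\En_0(E_0)+\int_0^t\!\!\int_{\Omega'}g\cdot\dot u+f\dot v\qquad\text{for all }t\in I .
\end{equation}

\subsection*{Elimination of the transverse strain}
We split $\Sym$ orthogonally into the planar matrices $\mathcal P$ and the space $\mathcal N=\{a\odot e_3:a\in\R^3\}$. Let $\pi$ be the projection onto $\mathcal N$. For $S\in\{W,R\}$ define
\[
\mathbb N_S=\pi\mathbb C_S|_{\mathcal N},\qquad L_S=-\mathbb N_S^{-1}\pi\mathbb C_S|_{\mathcal P},\qquad\mathbb C_S^2G=\mathbb C_S(G+L_SG)\in\mathcal P\quad\text{for }G\in\mathcal P .
\]
The matrix $G+L_SG$ minimizes $\mathbb C_SX:X$ subject to $X''=G$, so $\mathbb C_S^2$ is the usual reduced tensor. We set $\Delta=L_R-L_W$ and $\Lambda=\mathbb N_R^{-1}\mathbb N_W$.

\begin{proposition}[Memory]\label{prop:memory}
For a solution of the plate system, let $G=\mathcal G(u,v)$ and $z=\pi E-L_WG$. Then
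\begin{align*}
\Sigma''&=\CW^2G+\CR^2\dot G+\mu\big((\Ba)''+L_R^T\pi\Ba\big)+\Delta^T\mathbb N_Wz,\\
z(t)&=e^{-t\Lambda}z(0)+\int_0^te^{-(t-s)\Lambda}\big(\Delta\dot G(s)-\mu(s)\mathbb N_R^{-1}\pi\Ba\big)\di s .
\end{align*}
The memory kernel $\Delta^T\mathbb N_We^{-t\Lambda}\Delta$ vanishes identically if and only if $L_W=L_R$.
\end{proposition}

\begin{proof}
We have $E=(G+L_WG)+z$ and $\dot E=(\dot G+L_R\dot G)+(\dot z-\Delta\dot G)$. Therefore $\pi\Sigma=0$ reads
\[
\mathbb N_R(\dot z-\Delta\dot G)+\mathbb N_Wz+\mu\pi\Ba=0,
\]
which gives the formula for $z$. For $X\in\mathcal N$, the planar part of $\mathbb C_SX$ is $-L_S^T\mathbb N_SX$. Applying this to $z$ and to $\dot z-\Delta\dot G$ and inserting the last identity, we obtain the formula for $\Sigma''$. At $t=0$ the kernel equals $\Delta^T\mathbb N_W\Delta$, and $\mathbb N_W$ is positive definite.
\end{proof}

For isotropic tensors with Poisson ratios $\nu_W$ and $\nu_R$ one has $L_SG=-\frac{\nu_S}{1-\nu_S}(\tr G)\,e_3\otimes e_3$. Such a plate is thus of Kelvin--Voigt type exactly when $\nu_W=\nu_R$.

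\subsection{Main convergence results}
By Lemma \ref{lem:compact} below, (E.3) implies that $E_0=\mathcal G(u_0,v_0)+\zeta_0\odot e_3$ for a unique $(u_0,v_0,\zeta_0)\in\mathcal V$, and that $\liminf_{h\to0}\En_h(y_0^h)\ge\En_0(E_0)$. We call the data \emph{well prepared} if $\En_h(y_0^h)\to\En_0(E_0)$. The transverse strain $\zeta_0$ is not required to be optimal.

\begin{theorem}[Convergence to the plate system]\label{thm:main}
Assume {\rm(W.1)--(K.1)}, \eqref{eq:eta}, \eqref{eq:alpha}, and {\rm(E.1)--(E.3)}. Then the plate system has exactly one solution $(u,v,\zeta,\mu)$. For every family $(y^h,\theta^h)$ of admissible solutions, the following holds as $h\to0$.
\begin{enumerate}[label=\rm(\roman*)]
\item $u^h\to u$ in $C(I;L^2(\Omega'))$ and weakly* in $L^\infty(I;H^1(\Omega'))$, and $v^h\to v$ in $C(I;H^1(\Omega'))$. Moreover,
\[
\dot u^h\wto\dot u\ \text{ in }L^2(I;W^{1,4/3}(\Omega')),\qquad\dot v^h\wto\dot v\ \text{ in }L^2(I;H^1(\Omega')),\qquad E^h\wto E\ \text{ in }H^1(I;L^2(\Omega)).
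\]
\item If $\alpha<4$, or if the data are well prepared, then $\mu^h\to\mu$ strongly in $L^q(I\times\Omega)$ and weakly in $L^r(I;W^{1,r}(\Omega))$ for all $q<5/3$ and $r<5/4$.
\item If the data are well prepared, then $E^h\to E$ strongly in $H^1(I;L^2(\Omega))$, $u^h\to u$ in $C(I;H^1(\Omega'))$, and $\En_h(y^h(t))\to\En_0(E(t))$ for every $t\in I$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ill-prepared data]\label{thm:ill}
In the setting of Theorem \ref{thm:main}, suppose that $\En_h(y_0^h)\to\En_0(E_0)+\delta_0$, and let $\lambda=c_0/C_0$.
\begin{enumerate}[label=\rm(\roman*)]
\item For every $t\in I$, all limit points of $\En_h(y^h(t))-\En_0(E(t))$ lie in $[0,\delta_0e^{-\lambda t}]$.
\item Let $\alpha=4$ and $\theta_c=0$. Every sequence $h\to0$ has a subsequence along which $\mu^h$ converges, in the topologies of Theorem \ref{thm:main}{\rm(ii)}, to a distributional solution of \eqref{eq:heat2D} with an additional source $\mathfrak d$. This source is a nonnegative measure on $I\times\overline{\Omega'}$ with
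\[
(1-e^{-\lambda t})\,\delta_0\le\mathfrak d\big([0,t]\times\overline{\Omega'}\big)\le\delta_0\qquad\text{for all }t\in I .
\]
In particular, $\mu^h\to\mu$ if and only if $\delta_0=0$.
\end{enumerate}
\end{theorem}

Both well-prepared and ill-prepared data exist for every $(u_0,v_0,\zeta_0)\in\mathcal V$, see Remark \ref{rem:data}.

\begin{remark}[Comparison with \cite{BFM}]
Conditions (F.1) and (F.2) of \cite{BFM} state that $L_W=L_R=0$ and $\pi\Ba=0$. It is also assumed there that the initial energies converge to the relaxed von K\'arm\'an energy. By Lemma \ref{lem:compact}, this means that the data are well prepared and $z(0)=0$. Proposition \ref{prop:memory} then gives $\zeta\equiv0$, and \eqref{eq:2Dstrong} with $\theta_c=0$ reduces to the system found in \cite{BFM}. For $\alpha<4$, the heat source $\xi$ enters the proof of Theorem \ref{thm:main} only through upper bounds on its $L^1$-norm. The theorem therefore holds for the truncated equations as well.
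\end{remark}

\section{Linear heat equations with \texorpdfstring{$L^1$}{L1}-data on thin domains}\label{sec:linear}

This section concerns equation \eqref{eq:linear} with general coefficients. For $L\ge1$, let $\mathscr C_L$ be the set of measurable triples $(\sfa,\sfb,\beta)$ such that $\sfa$ is symmetric and
\[
L^{-1}\le\sfa\le L,\qquad\|\sfb\|_{L^\infty(I;L^p(\Omega))}\le L,\qquad0\le\beta\le L .
\]

\begin{lemma}[Uniform estimates]\label{lem:linear}
Let $h\in(0,1]$ and $(\sfa,\sfb,\beta)\in\mathscr C_L$. For $d\in X^2$, equation \eqref{eq:linear} has a unique solution $n=\TT d\in L^2(I;H^1(\Omega))$, and
\begin{align}
\|n\|_{C(I;L^2)}+\|n\|_{L^{10/3}(I\times\Omega)}+\|\nabla_hn\|_{L^2(I\times\Omega)}&\le C\|d\|_{X^2},\label{eq:L2}\\
\|n\|_{C(I;L^1)}+\|n\|_{L^q(I\times\Omega)}+\|\nabla_hn\|_{L^r(I\times\Omega)}&\le C\|d\|_{X^1},\label{eq:L1}
\end{align}
where $C$ depends only on $L,\Omega',T,p,q,r$. Consequently, $\TT$ extends to $X^1$, and the extension satisfies \eqref{eq:linear} and \eqref{eq:L1}.
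\end{lemma}

\begin{proof}
Since $2p/(p-2)<6$, the embedding $H^1(\Omega)\subset L^{2p/(p-2)}(\Omega)$ is compact, and so is the trace operator into $L^2(\Gamma)$. As $|\nabla\phi|\le|\nabla_h\phi|$, we get for every $\eps>0$
\begin{equation}\label{eq:ehrling}
\int_\Omega|\sfb|^2\phi^2+\int_\Gamma\phi^2\le\eps\|\nabla_h\phi\|^2+C_\eps\|\phi\|^2\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
The bilinear form in \eqref{eq:linear} is therefore bounded and satisfies a G\aa rding inequality. Lions' theorem yields existence and uniqueness, with $\dot n\in L^2(I;H^1(\Omega)^*)$. Testing with $n$, and using the embedding $L^\infty(I;L^2)\cap L^2(I;H^1)\subset L^{10/3}(I\times\Omega)$, we obtain \eqref{eq:L2}.

For \eqref{eq:L1} we use the test functions of \cite{BG}. Assume that $\|d\|_{X^1}=1$. Let $\chi$ be convex with $\chi(0)=\chi'(0)=0$, such that $\chi'$ is Lipschitz and $|\chi'|\le1$. Testing with $\chi'(n)$ and applying Young's inequality gives
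\begin{equation}\label{eq:chi}
\int_\Omega\chi(n(t))+\frac1{2L}\int_0^t\!\!\int_\Omega\chi''(n)|\nabla_hn|^2\le1+\frac L2\int_0^t\!\!\int_\Omega\chi''(n)n^2|\sfb|^2 .
\end{equation}
First take $\chi'(s)=\max\{-1,\min\{s/\eps,1\}\}$. Then $\chi''(s)s^2\le\eps$, and $\eps\to0$ shows that $\|n(t)\|_{L^1}\le1$.

Next take $\chi''(s)=\gamma(1+|s|)^{-1-\gamma}$ with $\gamma\in(0,1)$, and set $\phi=(1+|n|)^{(1-\gamma)/2}$. By the previous step, $\phi$ is bounded in $L^\infty(I;L^2)$. Moreover, $\chi''(n)n^2\le\gamma\phi^2$ and $\chi''(n)|\nabla_hn|^2=4\gamma(1-\gamma)^{-2}|\nabla_h\phi|^2$. By \eqref{eq:ehrling} we can absorb the last term of \eqref{eq:chi}. Hence $\nabla_h\phi$ is bounded in $L^2(I\times\Omega)$, and $\phi$ is bounded in $L^{10/3}(I\times\Omega)$. It follows that $n$ is bounded in $L^{5(1-\gamma)/3}$. Since $|\nabla_hn|\le C\phi^{(1+\gamma)/(1-\gamma)}|\nabla_h\phi|$, the gradient $\nabla_hn$ is bounded in $L^s$ for $\frac1s=\frac12+\frac{3(1+\gamma)}{10(1-\gamma)}$. Choosing $\gamma$ small proves \eqref{eq:L1}.

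Finally, the embedding $W^{1,r}(\Omega)\subset L^{3r/(3-r)}(\Omega)$ and $p>3$ give
\begin{equation}\label{eq:drift}
\|n\sfb\|_{L^r(I\times\Omega)}\le C\|\sfb\|_{L^\infty(I;L^p)}\|n\|_{L^r(I;W^{1,r})},
\end{equation}
so that \eqref{eq:linear} is preserved under the extension.
\end{proof}

By uniqueness, the restriction of $\TT d$ to $[0,t]$ depends only on the coefficients and the data on $[0,t]$. The estimates therefore hold on $[0,t]$, with the same constants, whenever the bounds on the coefficients hold there. The lemma also applies on $\Omega'$. For constant $\sfa$ and $\beta$, we denote by $\TT'$ the solution operator of
\begin{equation}\label{eq:linear2D}
\dot n-\diver(\tilde\sfa\nabla'n)=d_1\ \text{ in }I\times\Omega',\qquad\tilde\sfa\nabla'n\cdot\nu+\beta n=d_2\ \text{ on }I\times\Gamma',\qquad n(0)=d_3 .
\end{equation}

\begin{lemma}[Stability for fixed thickness]\label{lem:stab}
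Fix $h$. Let $(\sfa_j,\sfb_j,\beta_j)\in\mathscr C_L$ satisfy $\sfa_j\to\sfa$ and $\beta_j\to\beta$ in measure, and $\sfb_j\wto\sfb$ in $L^2(I\times\Omega)$. If $d^j\to d$ in $X^1$, then the corresponding solutions satisfy $\TT_jd^j\to\TT d$ in $L^1(I\times\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq:L1} and density, it suffices to consider $d^j=d\in X^2$. Then $\TT_jd$ is bounded in $L^2(I;H^1)\cap H^1(I;(H^1)^*)$. A subsequence converges weakly in this space and, by the Aubin--Lions lemma, strongly in $L^2(I\times\Omega)$. This suffices to pass to the limit in \eqref{eq:linear}, and the limit is $\TT d$ by uniqueness.
\end{proof}

\begin{lemma}[Vanishing thickness]\label{lem:thin}
Let $h\to0$ along a sequence, and let $(\sfa^h,\sfb^h,\beta^h)\in\mathscr C_L$. Suppose that $\sfa^h$ and $\beta^h$ converge in measure to constants $\sfa$ and $\beta$, and that $\sfb^h\to0$ in $L^\infty(I;L^p)$. Let $d^h$ be bounded in $X^1$, and set $n^h=\TT_hd^h$.
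\begin{enumerate}[label=\rm(\roman*)]
\item Along a subsequence, $\av{d^h}$ converges weakly* to a triple of measures $d$, and $n^h\to n$ strongly in $L^q(I\times\Omega)$ and weakly in $L^r(I;W^{1,r}(\Omega))$. The limit $n$ does not depend on $x_3$ and is a distributional solution of \eqref{eq:linear2D}.
\item If $d^h$ is the sum of a sequence converging strongly in $X^1$ and a sequence bounded in $X^2$, then $d$ is integrable and $n=\TT'd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:L1}, $\av{n^h}$ is bounded in $L^r(I;W^{1,r}(\Omega'))$ and $\|n^h-\av{n^h}\|_{L^r(I\times\Omega)}\le Ch$. Using test functions independent of $x_3$, we see that $\partial_t\av{n^h}$ is bounded in $L^1(I;H^3(\Omega')^*)$. By \cite[Corollary 4]{Simon}, a subsequence of $n^h$ converges in $L^1(I\times\Omega)$ to a function $n$ independent of $x_3$. As \eqref{eq:L1} holds for all $q<5/3$, the convergence also takes place in $L^q$.

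We may assume that $\nabla_hn^h\wto(\nabla'n,\sigma)$ in $L^r$ for some $\sigma$. By \eqref{eq:drift}, the flux $\sfa^h\nabla_hn^h+n^h\sfb^h$ converges weakly to $J=\sfa(\nabla'n,\sigma)$. Testing \eqref{eq:linear} with $hx_3\psi(t,x')$ and letting $h\to0$ gives $\av{J_3}=0$. This determines $\av\sigma$ and shows that $\av{(J_1,J_2)}=\tilde\sfa\nabla'n$. The traces of $n^h$ converge weakly in $L^r(I\times\Gamma)$. Test functions independent of $x_3$ now yield the weak form of \eqref{eq:linear2D}.

(ii) If $d^h$ is bounded in $X^2$, then $d$ is square integrable and $n\in L^2(I;H^1(\Omega'))$ by \eqref{eq:L2}. Hence $n=\TT'd$. In the general case, for every $\eps>0$ and small $h$ we can write $d^h$ as the sum of a sequence bounded in $X^2$ and a strongly convergent sequence of norm at most $\eps$ in $X^1$. Applying \eqref{eq:L1} to the latter and to its limit, we obtain $\|n-\TT'd\|_{L^1}\le C\eps$.
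\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Fix $h$. We use the existence result of \cite[Propositions 5.1 and 6.4 and their proofs]{MR}. For the present geometry it is recorded in \cite[Proposition 4.3 and Section 4.4]{BFM}, where the case $\alpha=4$ involves no truncation. It requires only $p>3$ and does not use (W.2). It provides numbers $\eps_j\to0$, pairs $(y_j,\theta_j)$, and a weak solution $(y,\theta)$ with the following properties, where $F_j=\nabla_hy_j$.
\begin{itemize}
\item We have $\theta_j\in L^2(I;H^1(\Omega))$. The pair $(y_j,\theta_j)$ solves \eqref{eq:heat} with $\xi$, $\theta_0^h$, $\theta_\flat^h$ replaced by their images under $s\mapsto s/(1+\eps_js)$.
\item $y_j\to y$ weakly* in $L^\infty(I;W^{2,p})$, $F_j\to F$ uniformly, and $\partial_t(F_j^TF_j)\to\partial_t(F^TF)$ strongly in $L^2(I\times\Omega)$.
\item $\theta_j\to\theta$ in $L^1(I\times\Omega)$, and $\theta_j$ is bounded in $L^r(I;W^{1,r}(\Omega))$.
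\end{itemize}
(The definitions in these papers mention smooth test functions in \eqref{eq:mech}. The construction, which starts from minimizers in $W^{2,p}$, gives \eqref{eq:mech} for the class in Definition \ref{def:weak}, and it is used in this form there to derive the energy balance.)

Define coefficients and data $d^j$ as in \eqref{eq:frozen}, with the regularized quantities. Then $d^j\in X^2$ and $n_j=N(F_j,\theta_j)\in L^2(I;H^1)$, so that $n_j=\TT_jd^j$. The inequality $\|\phi\|_{L^1(\Gamma)}\le\eps\|\phi\|_{W^{1,r}}+C_\eps\|\phi\|_{L^1}$ shows that the traces of $\theta_j$ converge in $L^1(I\times\Gamma)$. By the continuity and boundedness of the quotients in \eqref{eq:frozen}, the coefficients converge as required in Lemma \ref{lem:stab}. By frame indifference, $d_1^j$ depends on $\dot F_j$ only through $\partial_t(F_j^TF_j)$, and hence $d^j\to d$ in $X^1$. Lemma \ref{lem:stab} gives $N(F,\theta)=\lim_jn_j=\TT d$.
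\end{proof}

\section{A priori bounds for the three-dimensional problem}\label{sec:apriori}

From now on the assumptions of Theorem \ref{thm:main} are in force, and $(y^h,\theta^h)$ are admissible solutions. We write $F^h=\nabla_hy^h$, $n^h=N(F^h,\theta^h)$, and $A^h=(F^h-\Id)/h$. Then
\begin{equation}\label{eq:kin}
E^h=h^{-1}\sym A^h+\tfrac12(A^h)^TA^h,\qquad e(u^h)=\av{(E^h-\tfrac12(A^h)^TA^h)''},\qquad\partial_iv^h=\av{A^h_{3i}} .
\end{equation}
We set $\CR^h=4D((F^h)^TF^h,\theta^h)$ and introduce the rescaled stresses
\begin{align*}
\Pi^h&=h^{-2}(F^h)^{-1}\big(\partial_F\Wcpl(F^h,\theta^h)-\partial_F\Wcpl(F^h,\theta_c)\big),\\
\Xi^h&=h^{-2}\theta_c\big((F^h)^{-1}\partial_{F\theta}\Wcpl(F^h,\theta_c)-\BB\big),\\
\Sigma^h&=h^{-2}(F^h)^{-1}\partial_FW_c(F^h)+\CR^h\dot E^h+\Pi^h .
\end{align*}
They are symmetric by frame indifference. We have $\partial_FW+\partial_{\dot F}R=h^2F^h\Sigma^h$, $\sym((F^h)^T\dot F^h)=h^2\dot E^h$, and $\xi=h^4\CR^h\dot E^h:\dot E^h$. Thus \eqref{eq:mech} becomes
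\begin{equation}\label{eq:mechS}
\int_\Omega\Sigma^h:\frac{\sym((F^h)^T\nabla_h\varphi)}{h^2}+\frac{\eta_h}{h^4}\partial_GH(\nabla_h^2y^h)\tdot\nabla_h^2\varphi=\int_\Omega\Big(\frac{g^h}{h^2},\frac{f^h}h\Big)\cdot\varphi ,
\end{equation}
and the data in \eqref{eq:frozen} split as $d^h=d^h_{\rm I}+d^h_{\rm II}$ with
\begin{equation}\label{eq:split}
\begin{aligned}
d_{\rm I}^h&=\big(h^4(\CR^h\dot E^h+\Pi^h+\Xi^h):\dot E^h,\ 0,\ 0\big),\\
d_{\rm II}^h&=\big(h^2\theta_c\BB:\dot E^h,\ \kappa(\theta_\flat^h-\theta_c),\ N(\nabla_hy_0^h,\theta_0^h)\big).
\end{aligned}
\end{equation}
By admissibility, $n^h=n^h_{\rm I}+n^h_{\rm II}$, where $n^h_{\rm I}=\TT_hd^h_{\rm I}$ and $n^h_{\rm II}=\TT_hd^h_{\rm II}$.

\begin{proposition}[A priori estimates]\label{prop:apriori}
For small $h$, the coefficients \eqref{eq:frozen} lie in $\mathscr C_L$ for some $L$ independent of $h$, and
\begin{gather*}
\sup_{t\in I}\En_h(y^h(t))+\|E^h\|_{H^1(I;L^2)}+\|\dot u^h\|_{L^2(I;W^{1,4/3})}+\|\dot v^h\|_{L^2(I;H^1)}\le C,\\
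\|d^h_{\rm I}\|_{X^1}\le Ch^4,\qquad\|d^h_{\rm II}\|_{X^2}\le Ch^\alpha .
\end{gather*}
Moreover, $\|F^h-\Id\|_{L^\infty(I\times\Omega)}+\|\nabla_h^2y^h\|_{L^\infty(I;L^p)}\to0$.
\end{proposition}

\subsection{Rigidity and auxiliary lemmas}
We use two known estimates, valid for small $h$. The first is \cite[Theorem 6]{FJM06}. For $y\in H^1(\Omega;\R^3)$ and $\epsilon=\|\dist(\nabla_hy,SO(3))\|$, there are $\tilde R\in H^1(\Omega';\R^{3\times3})$ and $Q\in SO(3)$ with
\begin{equation}\label{eq:FJM}
\|\nabla_hy-\tilde R\|\le C\epsilon,\qquad\|\tilde R-Q\|_{H^1(\Omega')}\le C\epsilon/h .
\end{equation}
The second is a special case of the generalized Korn inequality \cite[Theorem 3.1(ii)]{BFM}, written on the rescaled domain. If $y\in W^{2,p}(\Omega;\R^3)$ satisfies $\|\nabla_hy-\Id\|_{L^\infty}+\|\nabla_h^2y\|_{L^p}\le\frac12$, then
\begin{equation}\label{eq:korn}
\|\nabla_h\varphi\|\le Ch^{-1}\|\sym((\nabla_hy)^T\nabla_h\varphi)\|\qquad\text{for all }\varphi\in H^1(\Omega;\R^3)\text{ vanishing on }\Gamma_D .
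\end{equation}
The next lemma combines \eqref{eq:FJM} with the boundary condition, in the spirit of \cite{LM}.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $h$ be small and $y\in\mathscr S_h$. Set $\En=\En_h(y)$, $A=(\nabla_hy-\Id)/h$, and $Z=h^{-2}\av{x_3(y-\id_h)}$. Then there are $P\in H^1(\Omega';\R^{3\times3})$ and $\varrho\in L^4(\Omega)$ such that
\begin{gather}
\|A-P\|+\|Z-\tfrac1{12}Pe_3\|\le Ch\En^{1/2},\qquad\|P\|_{H^1}+\|Z\|_{H^1}\le C\En^{1/2},\label{eq:rig1}\\
\omega:=\|\nabla_hy-\Id\|_{L^\infty}+\|\nabla_h^2y\|_{L^p}\le Ch\En^{1/2}+C(h^4\En/\eta_h)^{1/p},\label{eq:rig2}\\
|A|\le2|P|+\varrho,\qquad\|\varrho\|_{L^4}^4\le C\omega^2\En .\label{eq:rig3}
\end{gather}
\end{lemma}

\begin{proof}
By (W.2) we have $\epsilon\le Ch^2\En^{1/2}$ in \eqref{eq:FJM}. Set $P=(\tilde R-\Id)/h$, so that $\|A-P\|\le Ch\En^{1/2}$. Integration by parts in $x_3$ gives $Z=\av{\frac12(\frac14-x_3^2)Ae_3}$, which proves the bound on $Z-\frac1{12}Pe_3$. For $i=1,2$ we have $\partial_iZ=h^{-1}\av{x_3(A-P)e_i}$. As $Z=0$ on $\Gamma_D'$, it follows that $\|Z\|_{H^1}\le C\En^{1/2}$. Hence $\|Pe_3\|\le C\En^{1/2}$, and \eqref{eq:FJM} yields $|Qe_3-e_3|\le Ch\En^{1/2}$.

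Next, $\|\nabla'(\av y-Qx')\|\le Ch\En^{1/2}$ and $\av y=x'$ on $\Gamma_D'$. By the Poincar\'e and trace inequalities, there is $c\in\R^3$ with $\|x'-Qx'-c\|_{L^2(\Gamma_D')}\le Ch\En^{1/2}$. Averaging over two subarcs of $\Gamma_D'$ with different barycenters, we find $|Q\tau-\tau|\le Ch\En^{1/2}$ for a fixed nonzero vector $\tau\perp e_3$. Since $Q(e_3\times\tau)=Qe_3\times Q\tau$, we conclude that $|Q-\Id|\le Ch\En^{1/2}$. With \eqref{eq:FJM}, this completes the proof of \eqref{eq:rig1}.

Estimate \eqref{eq:rig2} follows from (H.1), \eqref{eq:rig1}, and Morrey's inequality on $\Omega$, because $|\nabla\nabla_hy|\le|\nabla_h^2y|$. Finally, let $\varrho=|A|$ on the set $\{|A|>2|P|\}$ and $\varrho=0$ elsewhere. On this set $|A|\le2|A-P|$, so $\varrho^4\le4(\omega/h)^2|A-P|^2$. This proves \eqref{eq:rig3}.
\end{proof}

\begin{lemma}[Expansions]\label{lem:expand}
At points where $|F^h-\Id|\le\frac12$ we have
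\begin{equation}\label{eq:pointwise}
h^4|E^h|^2\le CW_c(F^h),\qquad|\Pi^h|\le Ch^{-2}\min\{|n^h|,1\},\qquad|\Xi^h|\le C|E^h| .
\end{equation}
If $F^h\to\Id$ uniformly, then, with $o(1)$ uniform,
\begin{equation}\label{eq:taylor}
h^{-4}W_c(F^h)=\tfrac12\CW E^h:E^h+o(1)|E^h|^2,\qquad h^{-2}(F^h)^{-1}\partial_FW_c(F^h)=\CW E^h+o(1)|E^h| .
\end{equation}
If in addition $\theta_c\BB=0$, then $\Xi^h=\mathbb AE^h+o(1)|E^h|$.
\end{lemma}

\begin{proof}
The first bound follows from (W.2). By (C.2), $\partial_F\Wcpl$ is bounded and Lipschitz in $\theta$ for $|F-\Id|\le\frac12$. Together with $c_0|\theta^h-\theta_c|\le|n^h|$, this gives the second bound. A frame indifferent $\Psi\in C^2(GL^+(3))$ can be written as $\Psi(F)=\hat\Psi(\frac12(F^TF-\Id))$ with $\hat\Psi\in C^2$, and then $F^{-1}\partial_F\Psi(F)=\hat\Psi'(\frac12(F^TF-\Id))$. If $\partial_F\Psi(\Id)=0$, the Hessians $\hat\Psi''(0)$ and $\partial_F^2\Psi(\Id)$ agree on $\Sym$. The remaining claims follow from Taylor's formula for $\Psi=W_c$ and, if $\theta_c>0$, for $\Psi=\theta_c\partial_\theta\Wcpl(\cdot,\theta_c)$.
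\end{proof}

\begin{lemma}[Energy balance]\label{lem:balance}
The function $t\mapsto\En_h(y^h(t))$ is continuous, and for every $t\in I$
\begin{equation}\label{eq:balance}
\En_h(y^h(t))+\int_0^t\!\!\int_\Omega(\CR^h\dot E^h+\Pi^h):\dot E^h=\En_h(y_0^h)+\int_0^t\!\!\int_{\Omega'}g^h\cdot\dot u^h+f^h\dot v^h .
\end{equation}
\end{lemma}

\begin{proof}
We argue as in \cite{MR}. Consider $\mathcal H(y)=\eta_h\int_\Omega H(\nabla_h^2y)$ on the affine space of $H^1$-maps equal to $\id_h$ on $\Gamma_D$, with the value $+\infty$ outside $W^{2,p}$. This functional is convex and lower semicontinuous. By \eqref{eq:mech}, the remaining terms of that equation define a subgradient of $\mathcal H$ at $y^h(t)$, and this subgradient is square integrable in time with values in the dual space. As $y^h\in H^1(I;H^1)$, the chain rule \cite[Lemme 3.3]{Brezis} applies to $\mathcal H(y^h)$. The chain rule for $\int_\Omega W_c(F^h)$ is elementary, since $F^h$ takes values in a compact subset of $GL^+(3)$.
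\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
Write $\En(t)=\En_h(y^h(t))$ and fix $K>\sup_h\En_h(y_0^h)$. Let $t_h\in(0,T]$ be the largest time such that $\En\le K$ on $[0,t_h]$. By \eqref{eq:rig2} and \eqref{eq:eta}, there is $h_0(K)>0$ such that $\omega\le\frac12$ on $[0,t_h]$ for $h\le h_0(K)$. On this interval, the coefficients \eqref{eq:frozen} lie in $\mathscr C_L$, and \eqref{eq:korn} and \eqref{eq:pointwise} apply. Neither $L$ nor the constants in the following steps depend on $K$. For $t\le t_h$ we set
\[
\mathcal D(t)=\int_0^t\|\dot E^h\|^2,\qquad\mathcal J(t)=h^{-4}\int_0^t\!\!\int_\Omega\min\{|n^h|,1\}^2,\qquad Y=1+\En+\mathcal D+\mathcal J .
\]

\emph{Step 1 (Mechanical estimate):} Applying \eqref{eq:korn} to $\dot y^h$ gives $\|\dot A^h\|\le C\|\dot E^h\|$. By \eqref{eq:rig1} and \eqref{eq:rig3}, $\|A^h\|_{L^4}\le C(1+\En^{1/2})$. We differentiate \eqref{eq:kin} in time and use H\"older's inequality, Korn's inequality in $W^{1,4/3}(\Omega')$, and Poincar\'e's inequality. This yields
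\begin{equation}\label{eq:rates}
\|\dot u^h\|_{W^{1,4/3}}+\|\dot v^h\|_{H^1}\le C(1+\En^{1/2})\|\dot E^h\| .
\end{equation}
Recall that $W^{1,4/3}(\Omega')\subset L^2(\Omega')$, and that $\int_0^t\|\Pi^h\|^2\le C\mathcal J(t)$ by \eqref{eq:pointwise}. The balance \eqref{eq:balance} and Young's inequality therefore give
\begin{equation}\label{eq:step1}
\En(t)+\mathcal D(t)\le C+C\mathcal J(t)+C\int_0^t\big(\|g^h\|^2+\|f^h\|^2\big)Y\di s .
\end{equation}

\emph{Step 2 (Thermal estimate):} We apply Lemma \ref{lem:linear} on $[0,t]$ to the two parts of \eqref{eq:split}. By \eqref{eq:pointwise}, (E.2), and \eqref{eq:alpha},
\begin{equation}\label{eq:step2}
\begin{aligned}
\|n^h_{\rm I}(t)\|_{L^1}&\le Ch^4\Big(\mathcal D(t)+\mathcal J(t)+\int_0^t\En\di s\Big),\\
\|n^h_{\rm II}(t)\|^2&\le Ch^{2\alpha}+Ch^4|\theta_c\BB|^2\mathcal D(t)\le Ch^{2\alpha}Y(t).
\end{aligned}
\end{equation}
The key observation is the pointwise inequality
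\[
\min\{|n^h|,1\}^2\le2|n^h_{\rm I}|+2|n^h_{\rm II}|^2 .
\]
Since $\alpha\ge2$, it gives $\mathcal J'(t)\le CY(t)+C\int_0^tY$. Integrating, we obtain $\mathcal J(t)\le C\int_0^tY$.

\emph{Step 3 (Conclusion):} Together with \eqref{eq:step1}, this shows that
\[
Y(t)\le C+C\int_0^t\big(1+\|g^h\|^2+\|f^h\|^2\big)Y\di s\qquad\text{for }t\le t_h .
\]
By (E.1) and Gronwall's inequality, $Y\le C_*$ on $[0,t_h]$, with $C_*$ independent of $h$ and $K$. We choose $K>C_*$. The continuity of $\En$ then forces $t_h=T$. The asserted bounds follow from $Y\le C_*$, \eqref{eq:pointwise}, \eqref{eq:rates}, and the estimates on the data used in \eqref{eq:step2}. The last claim follows from \eqref{eq:rig2}.\qed

\section{Passage to the two-dimensional limit}\label{sec:limit}

\subsection{Compactness}
We first record two facts about the spaces $H_D^k$.

\begin{lemma}\label{lem:hedberg}
Every Lipschitz function on $\overline{\Omega'}$ that vanishes on $\Gamma_D'$ belongs to $H_D^1$. If $v\in H^2(\Omega')$ and $v,\partial_1v,\partial_2v\in H_D^1$, then $v\in H_D^2$.
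\end{lemma}

\begin{proof}
The first claim follows by truncating small values and mollifying. For the second, extend $v$ to $\tilde v\in H^2(\R^2)$. It is continuous and vanishes on $\overline{\Gamma_D'}$. Quasi every point is a Lebesgue point of a function in $H^1(\R^2)$, and $\Omega'$ has positive lower density at each point of $\Gamma'$. Hence the quasicontinuous values of such a function on $\Gamma'$ depend only on its restriction to $\Omega'$. Applying a bounded extension operator to approximating sequences, we see that these values vanish quasi everywhere on $\overline{\Gamma_D'}$ if the restriction lies in $H_D^1$. Thus $\nabla'\tilde v=0$ quasi everywhere on $\overline{\Gamma_D'}$. By Hedberg's theorem \cite[Theorem 9.1.3]{AH}, these two vanishing properties imply that $\tilde v\in H_0^2(\R^2\setminus\overline{\Gamma_D'})$.
\end{proof}

The next lemma is the static compactness result of \cite{FJM06} in the form we need. We set $A(v)=e_3\otimes\nabla'v-\nabla'v\otimes e_3$ and note that
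\begin{equation}\label{eq:AA}
A(v)^TA(\psi)=\nabla'v\otimes\nabla'\psi+(\nabla'v\cdot\nabla'\psi)\,e_3\otimes e_3 .
\end{equation}

\begin{lemma}[Static compactness]\label{lem:compact}
Let $y^h\in\mathscr S_h$ satisfy $\En_h(y^h)\le C$ and $E^h\wto E$ in $L^2(\Omega)$. Then $E=\mathcal G(u,v)+\zeta\odot e_3$ for a unique $(u,v,\zeta)\in\mathcal V$. We have $u^h\wto u$ in $H^1(\Omega')$, $v^h\to v$ in $H^1(\Omega')$, and $A^h\to A(v)$ in $L^4(\Omega)$. Moreover,
\begin{equation}\label{eq:rel}
\En_h(y^h)=\En_0(E)+\Rel_h+o(1),\qquad\text{where}\quad\Rel_h:=\En_0(E^h-E)+\frac{\eta_h}{h^4}\int_\Omega H(\nabla_h^2y^h).
\end{equation}
\end{lemma}

\begin{proof}
If $E=\mathcal G(u,v)+\zeta\odot e_3$, then
\begin{equation}\label{eq:recover}
(\nabla')^2v=-12\av{x_3E''},\qquad e(u)=\av{E''}-\tfrac12\nabla'v\otimes\nabla'v .
\end{equation}
This shows uniqueness, and we may therefore pass to subsequences.

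Let $P^h$, $Z^h$, $\varrho^h$ be as in Lemma \ref{lem:rigid}. We may assume that $P^h\to A$ weakly in $H^1(\Omega')$ and strongly in $L^4(\Omega')$. Then $A^h\to A$ in $L^2(\Omega)$. By \eqref{eq:rig2} and \eqref{eq:rig3}, the functions $|A^h|^4$ are equi-integrable, so that $A^h\to A$ in $L^4(\Omega)$. By \eqref{eq:kin}, $A$ is skew-symmetric and $e(u^h)$ is bounded in $L^2$. The functions $u^h$, $v^h$, $Z^h$ lie in $H_D^1$ by Lemma \ref{lem:hedberg}. Korn's inequality gives $u^h\wto u$ in $H_D^1$. As $\av{(A^h)''}=h\nabla'u^h$, we get $A''=0$. By \eqref{eq:kin}, $v^h\to v$ in $H_D^1$ with $\partial_iv=A_{3i}$. Thus $A=A(v)$ and $v\in H^2(\Omega')$. By \eqref{eq:rig1}, $Z^h\wto-\frac1{12}\nabla'v$ in $H_D^1$, and Lemma \ref{lem:hedberg} gives $v\in H_D^2$.

The functions $U^h=h^{-2}((y_1^h,y_2^h)-x')$ satisfy $\av{U^h}=u^h$ and $\partial_3U^h_i=A^h_{i3}\to-\partial_iv$ in $L^2$. Hence $U^h\to u-x_3\nabla'v$ in $L^2(\Omega)$. Passing to the distributional limit in $(E^h)''=\sym\nabla'U^h+\frac12((A^h)^TA^h)''$, we find $E''=\mathcal G(u,v)$. Finally, \eqref{eq:rel} follows from \eqref{eq:taylor} and the weak convergence of $E^h$.
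\end{proof}

\subsection{Uniqueness for the plate system}

\begin{lemma}\label{lem:unique}
The plate system has at most one solution. If $\alpha>2$, then $(u,v,\zeta)$ is already determined by Definition \ref{def:plate}{\rm(i)}.
\end{lemma}

\begin{proof}
Let quantities with indices $1$ and $2$ belong to two solutions, and let those without an index denote the differences. By \eqref{eq:recover} and the Poincar\'e and Sobolev inequalities,
\[
\|\nabla'v\|_{L^4}\le C\|E\|,\qquad\|\nabla'\dot v\|_{L^4}\le C\|\dot E\|,\qquad\|\nabla'\dot v_2\|_{L^4}\le C\|\dot E_2\| .
\]
We test \eqref{eq:mech2D} for both solutions with $(\dot u,\dot v)$. The matrix multiplying $\Sigma_1''$ equals $\dot E''-\nabla'v\odot\nabla'\dot v_2$, and the one multiplying $\Sigma_2''$ equals $\dot E''-\nabla'v\odot\nabla'\dot v_1$. Subtracting and using $\Sigma e_3=0$, we obtain
\[
\int_\Omega\Sigma:\dot E=\int_\Omega\Sigma'':(\nabla'v\odot\nabla'\dot v_2)-\Sigma_2'':(\nabla'v\odot\nabla'\dot v)\le C\|E\|\big(\|\Sigma\|\|\dot E_2\|+\|\Sigma_2\|\|\dot E\|\big).
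\]
Insert $\Sigma=\CW E+\CR\dot E+\mu\Ba$. Young's inequality yields, for some $c>0$,
\[
\frac{\mathrm d}{\mathrm dt}\En_0(E)+c\|\dot E\|^2\le C\big(1+\|\dot E_2\|^2+\|\Sigma_2\|^2\big)\En_0(E)+C\|\mu\Ba\|^2 .
\]
The factor in brackets is integrable in time, and $E(0)=0$. If $\alpha>2$, Gronwall's inequality gives $E=0$. By \eqref{eq:recover} the triples $(u_i,v_i,\zeta_i)$ then coincide, and so do the temperatures. If $\alpha=2$, testing the difference of the heat equations with $\mu$ gives $\frac{\mathrm d}{\mathrm dt}\|\mu\|^2\le c\|\dot E\|^2+C\|\mu\|^2$. We add the two inequalities and conclude in the same way.
\end{proof}

\subsection{Convergence of strain and stress}

\begin{lemma}\label{lem:conv}
Every sequence $h\to0$ has a subsequence with the following properties. There are $(u,v,\zeta)\in H^1(I;\mathcal V)$ with $E(0)=E_0$ and a function $\tilde\mu=\tilde\mu(t,x')$ such that the convergences in Theorem \ref{thm:main}{\rm(i)} hold, $\mu^h\to\tilde\mu$ in the topologies of Theorem \ref{thm:main}{\rm(ii)}, and
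\begin{equation}\label{eq:convA}
\sup_{t\in I}\|A^h(t)-A(v(t))\|_{L^4}\to0,\qquad\Pi^h\to\tilde\mu\Ba\ \text{ strongly in }L^2(I\times\Omega).
\end{equation}
With $\Sigma=\CW E+\CR\dot E+\tilde\mu\Ba$, we have
\begin{equation}\label{eq:convS}
\Sigma^h-\Sigma-\CW(E^h-E)-\CR^h(\dot E^h-\dot E)\to0\quad\text{and}\quad\Sigma^h\wto\Sigma\qquad\text{in }L^2(I\times\Omega).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (Displacements):} By Proposition \ref{prop:apriori} we may assume that $E^h\wto E$ in $H^1(I;L^2)$. Then $E(0)=E_0$, and $E^h(t_h)\wto E(t)$ whenever $t_h\to t$. Lemma \ref{lem:compact} provides $(u(t),v(t),\zeta(t))\in\mathcal V$ for every $t$. By \eqref{eq:recover} we have $v\in H^1(I;H_D^2)$. Hence $\nabla'v\otimes\nabla'v\in H^1(I;L^2)$, and $u\in H^1(I;H_D^1)$ by Korn's inequality. Applying Lemma \ref{lem:compact} to $y^h(t_h)$ for arbitrary $t_h\to t$ shows that $u^h$, $v^h$, $A^h$ converge uniformly in time in $L^2$, $H^1$, $L^4$, respectively, and that $u^h$ is bounded in $L^\infty(I;H^1)$. The time derivatives converge weakly by Proposition \ref{prop:apriori}.

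\emph{Step 2 (Temperature):} By Proposition \ref{prop:apriori} and \eqref{eq:L1}, $\|n^h\|_{L^r(I;W^{1,r})}\le Ch^\alpha$. Thus $\theta^h\to\theta_c$ in measure on $I\times\Omega$ and on $I\times\Gamma$. Since $F^h\to\Id$ uniformly, we get
\begin{equation}\label{eq:coef}
\sfa^h\to\mathbb K(\theta_c)/c_*,\qquad\beta^h\to\kappa/c_*,\qquad\CR^h\to\CR\qquad\text{boundedly and in measure.}
\end{equation}
Moreover, $\sfb^h\to0$ in $L^\infty(I;L^p)$. Lemma \ref{lem:thin}(i) therefore applies to $h^{-\alpha}n^h$, and we call the limit $c_*\tilde\mu$. The quotient $(\theta^h-\theta_c)/n^h$ tends to $1/c_*$ boundedly and in measure, so $\mu^h\to\tilde\mu$ in $L^q$. The identity $\mathcal K\nabla_h\theta^h=\sfa^h\nabla_hn^h+n^h\sfb^h$ and \eqref{eq:drift} bound $\nabla_h\mu^h$ in $L^r$, which gives the weak convergence.

\emph{Step 3 (Stresses):} Let $\tau(s)=\max\{-1,\min\{s,1\}\}$. By \eqref{eq:pointwise} and the continuity of $\partial_{F\theta}\Wcpl$ and $c_V$, we can write $\Pi^h=h^{-2}\tau(n^h)\Phi^h$, where $\Phi^h\to\BB/c_*$ boundedly and in measure. Proposition \ref{prop:apriori} and Lemma \ref{lem:linear} give $\|n^h_{\rm I}\|_{L^{3/2}}\le Ch^4$ and $\|n^h_{\rm II}\|_{L^{10/3}}\le Ch^\alpha$. Hence
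\[
h^{-4}\int_I\!\int_\Omega|\tau(n^h)-n^h_{\rm II}|^2\le Ch^{-4}\int_I\!\int_\Omega|n^h_{\rm I}|^{3/2}+|n^h_{\rm II}|^{10/3}\le Ch^2 .
\]
The functions $h^{-2}n^h_{\rm II}=h^{-2}n^h-h^{-2}n^h_{\rm I}$ are bounded in $L^{10/3}$ and converge to $\delta_{\alpha2}c_*\tilde\mu$ in $L^1$. They therefore converge in $L^2$, which proves \eqref{eq:convA}. Finally, \eqref{eq:convS} follows from \eqref{eq:taylor}, \eqref{eq:convA}, and the fact that $\CR^hX\to\CR X$ in $L^2$ for every fixed $X\in L^2(I\times\Omega;\Sym)$.
\end{proof}

\subsection{Convergence of solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with a subsequence as in Lemma \ref{lem:conv}.

\emph{Step 1 (Mechanical equations):} Let $\varphi_u$ and $\varphi_v$ be smooth functions of $x'$ vanishing near $\overline{\Gamma_D'}$, and let $\psi\in C_c^\infty(\Omega;\R^3)$. The function
\begin{equation}\label{eq:ansatz}
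\varphi^h=\big(h^2(\varphi_u-x_3\nabla'\varphi_v),\ h\varphi_v\big)+h^3\int_0^{x_3}\psi(x',s)\di s
\end{equation}
vanishes on $\Gamma_D$ and satisfies, uniformly in $\Omega$,
\[
\nabla_h\varphi^h=hA(\varphi_v)+h^2\big(\nabla'\varphi_u-x_3(\nabla')^2\varphi_v+\psi\otimes e_3\big)+O(h^3),\qquad\nabla_h^2\varphi^h=O(h).
\]
As $A(\varphi_v)$ is skew-symmetric and $F^h=\Id+hA^h$, we infer from \eqref{eq:convA} that
\[
h^{-2}\sym\big((F^h)^T\nabla_h\varphi^h\big)\to e(\varphi_u)-x_3(\nabla')^2\varphi_v+\psi\odot e_3+\sym\big(A(v)^TA(\varphi_v)\big)
\]
strongly in $L^2(I\times\Omega)$. By (H.1) and the energy bound, the strain gradient term in \eqref{eq:mechS} is at most
\[
Ch^{-3}\eta_h\|\nabla_h^2y^h\|_{L^p}^{p-1}\le Ch^{-3}\eta_h(h^4/\eta_h)^{1-1/p}=C(h^{p-4}\eta_h)^{1/p}\to0 .
\]
We insert $\varphi^h$ in \eqref{eq:mechS}, multiply by a smooth function of time, integrate, and let $h\to0$ using \eqref{eq:convS}. The choice $\varphi_u=0$, $\varphi_v=0$ gives $\Sigma e_3=0$. In view of \eqref{eq:AA}, the general choice then gives \eqref{eq:mech2D} for smooth test functions, and for all test functions by density. Thus Definition \ref{def:plate}(i) and the balance \eqref{eq:balance2D} hold with $\tilde\mu$ in place of $\mu$.

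\emph{Step 2 (Heat equation for $\alpha<4$, and proof of {\rm(i)}):} The data $h^{-\alpha}d^h_{\rm II}$ are bounded in $X^2$. The quotient $N(\nabla_hy_0^h,\theta_0^h)/(\theta_0^h-\theta_c)$ tends to $c_*$ boundedly and in measure. By \eqref{eq:alpha} and (E.2), it follows that
\begin{equation}\label{eq:dII}
h^{-\alpha}\av{d^h_{\rm II}}\wto\big(\theta_c\BB:\av{\dot E},\ \kappa\mu_\flat,\ c_*\mu_0\big)\qquad\text{in }L^2 .
\end{equation}
If $\alpha<4$, then $h^{-\alpha}d^h_{\rm I}\to0$ in $X^1$. By Lemma \ref{lem:thin}(ii) and \eqref{eq:coef}, $\mu=\tilde\mu$ is the solution by approximation of \eqref{eq:heat2D}. If $\alpha=4$, the mechanical equations do not involve the temperature, and we define $\mu$ as the solution by approximation of \eqref{eq:heat2D}. In both cases $(u,v,\zeta,\mu)$ solves the plate system, and it is the only solution by Lemma \ref{lem:unique}. Every sequence thus has a subsequence with the same limit. This proves (i), and (ii) for $\alpha<4$. It also shows that \eqref{eq:convA}, \eqref{eq:convS}, and \eqref{eq:dII} hold for the whole family, with $\tilde\mu\Ba=\mu\Ba$.

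\emph{Step 3 (Relative energy balance):} Let $\Rel_h(t)$ be defined by \eqref{eq:rel} for $y^h(t)$ and $E(t)$, and set
\[
\rho_h=\CR^h(\dot E^h-\dot E):(\dot E^h-\dot E).
\]
By \eqref{eq:coef} and the weak convergence of $\dot E^h$,
\begin{equation}\label{eq:rho}
\CR^h\dot E^h:\dot E^h-\CR\dot E:\dot E-\rho_h=2\CR^h\dot E:(\dot E^h-\dot E)+(\CR^h-\CR)\dot E:\dot E\wto0\qquad\text{in }L^1(I\times\Omega).
\end{equation}
We subtract \eqref{eq:balance2D} from \eqref{eq:balance}. The terms containing $\Pi^h$ and the loads converge, being products of a strongly and a weakly convergent sequence. With \eqref{eq:rel} and \eqref{eq:rho} we obtain
\begin{equation}\label{eq:relbalance}
\Rel_h(t)+\int_0^t\!\!\int_\Omega\rho_h=\Rel_h(0)+o(1)\qquad\text{for every }t\in I .
\end{equation}

\emph{Step 4 (Well-prepared data):} By \eqref{eq:rel}, well-preparedness means that $\Rel_h(0)\to0$. Then $E_0^h\to E_0$ in $L^2(\Omega)$, and \eqref{eq:relbalance} gives $\Rel_h(t)\to0$ for all $t$ and $\dot E^h\to\dot E$ in $L^2(I\times\Omega)$. By \eqref{eq:kin}, \eqref{eq:convA}, and Korn's inequality, $u^h\to u$ in $C(I;H^1)$. This proves (iii).

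Now let $\alpha=4$. Then $\Pi^h\to0$ in $L^2$ by \eqref{eq:convA}, and $\Xi^h\to\mathbb AE$ in $L^2$ by \eqref{eq:alpha} and Lemma \ref{lem:expand}. Hence
\[
h^{-4}d^h_{\rm I}\to\big((\CR\dot E+\mathbb AE):\dot E,\ 0,\ 0\big)\qquad\text{strongly in }X^1 .
\]
Lemma \ref{lem:thin}(ii) and \eqref{eq:dII} show that $\tilde\mu=\mu$ for every subsequence in Lemma \ref{lem:conv}. This completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
\emph{Step 1 (Testing with the displacement):} We take $\varphi=y^h-\id_h$ in \eqref{eq:mechS}. By \eqref{eq:kin},
\[
h^{-2}\sym\big((F^h)^T(F^h-\Id)\big)=E^h+\tfrac12(A^h)^TA^h .
\]
The convexity of $H$ and $H(0)=0$ give $\partial_GH(G)\tdot G\ge H(G)$. Therefore, for a.e.\ time,
\[
\int_\Omega\Sigma^h:\big(E^h+\tfrac12(A^h)^TA^h\big)+\frac{\eta_h}{h^4}H(\nabla_h^2y^h)\le\int_{\Omega'}g^h\cdot u^h+f^hv^h .
\]
On the other hand, \eqref{eq:mech2D} with $(\varphi_u,\varphi_v)=(u,v)$, together with \eqref{eq:AA} and $\Sigma e_3=0$, yields
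\[
\int_\Omega\Sigma:\big(E+\tfrac12A(v)^TA(v)\big)=\int_{\Omega'}g\cdot u+fv .
\]
We subtract and integrate over an interval $(s,t)\subset I$. By \eqref{eq:convA}, $(A^h)^TA^h$ converges strongly in $L^2$. Using the weak convergence of $\Sigma^h$ and $E^h$ and writing $X^h=E^h-E$, we get
\[
\int_s^t\!\!\int_\Omega(\Sigma^h-\Sigma):X^h+\frac{\eta_h}{h^4}H(\nabla_h^2y^h)\le o(1).
\]
By \eqref{eq:convS} we may replace $\Sigma^h-\Sigma$ by $\CW X^h+\CR^h\dot X^h$. Assumptions (W.2) and (D.1) give $\frac12\CW X:X\ge c_0|X|^2$ and $\CR^hX:X\le4C_0|X|^2$ for $X\in\Sym$. With $\lambda=c_0/C_0$, we thus have
\[
|\CR^h\dot X^h:X^h|\le\frac1\lambda\rho_h+\frac\lambda4\CR^hX^h:X^h\le\frac1\lambda\rho_h+\frac12\CW X^h:X^h .
\]
Consequently,
\begin{equation}\label{eq:virial}
\lambda\int_s^t\Rel_h\le\int_s^t\!\!\int_\Omega\rho_h+o(1).
\end{equation}

\emph{Step 2 (Exponential decay):} Given a sequence $h\to0$, Helly's theorem provides a subsequence along which $\int_0^t\int_\Omega\rho_h$ converges for every $t$. By \eqref{eq:relbalance}, $\Rel_h(t)$ then converges to a nonincreasing function $\delta(t)\ge0$ with $\delta(0)=\delta_0$, and
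\begin{equation}\label{eq:mass}
\lim_{h\to0}\int_0^t\!\!\int_\Omega\rho_h=\delta_0-\delta(t).
\end{equation}
By \eqref{eq:virial} and Fatou's lemma, $\lambda(t-s)\delta(t)\le\lambda\int_s^t\delta\le\delta(s)-\delta(t)$. Iterating over $k$ equal subintervals of $[0,t]$ gives $\delta(t)\le(1+\lambda t/k)^{-k}\delta_0$, and hence $\delta(t)\le\delta_0e^{-\lambda t}$. In view of \eqref{eq:rel}, this proves (i).

\emph{Step 3 (The additional heat source):} Let $\alpha=4$ and $\theta_c=0$. Passing to a further subsequence, we may assume that Lemma \ref{lem:conv} applies and that $\av{\rho_h}$ converges weakly* to a measure $\mathfrak d\ge0$ on $I\times\overline{\Omega'}$. By \eqref{eq:mass}, its total mass is at most $\delta_0$. Since $[0,t]\times\overline{\Omega'}$ is compact,
\[
\mathfrak d\big([0,t]\times\overline{\Omega'}\big)\ge\delta_0-\delta(t)\ge(1-e^{-\lambda t})\delta_0 .
\]
We have $\Xi^h=0$ and $\Pi^h\to0$ in $L^2$. By \eqref{eq:rho}, the first component of $h^{-4}\av{d^h_{\rm I}}$ converges weakly* to $\av{\CR\dot E:\dot E}+\mathfrak d$. Lemma \ref{lem:thin}(i) and \eqref{eq:dII} show that $\tilde\mu$ is a distributional solution of \eqref{eq:heat2D} with the additional source $\mathfrak d$.

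If $\tilde\mu=\mu$, comparing the two weak formulations gives $\mathfrak d=0$ on $[0,T)\times\overline{\Omega'}$, and hence $\delta_0=0$. The converse is contained in Theorem \ref{thm:main}(ii).
\end{proof}

\begin{remark}[Existence of initial data]\label{rem:data}
Let $y^h=\id_h+\varphi^h$ with $\varphi^h$ as in \eqref{eq:ansatz}. By \eqref{eq:kin} and \eqref{eq:AA}, the strains converge uniformly to
\[
\mathcal G(\varphi_u,\varphi_v)+\big(\psi+\tfrac12|\nabla'\varphi_v|^2e_3\big)\odot e_3 ,
\]
and the strain gradient part of $\En_h(y^h)$ is $O(h^{p-4}\eta_h)=o(1)$. By density and a diagonal argument, every $(u_0,v_0,\zeta_0)\in\mathcal V$ arises from well-prepared data. If the approximating functions $\psi$ are chosen to converge weakly but not strongly in $L^2(\Omega)$, the same construction yields, after selecting a subsequence of them, data with $\delta_0>0$.
\end{remark}

\end{document}
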